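# A short proof of the Felli–Liverani–Ognibene expansion for Neumann eigenvalues in domains with small holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felli, Liverani and Ognibene expanded a simple Neumann eigenvalue and its eigenfunction, under removal of a small hole, in terms of a torsional rigidity of the hole. We give a short, self-contained proof of their theorem. One test function bounds the $L^1$ norm of the torsion function by the capacity of the hole, and one application of Parseval's identity then gives all three expansions. The proof also gives an explicit remainder. We conclude with a short derivation of their two theorems on holes shrinking to a point.

## 1. Introduction

### 1.1 The theorem

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded connected Lipschitz open set. For small $\varepsilon>0$, let $\Sigma_\varepsilon$ be a Lipschitz open set with $\overline{\Sigma_\varepsilon}\subset\Omega$, and put $\Omega_\varepsilon=\Omega\setminus\overline{\Sigma_\varepsilon}$. We usually omit $\varepsilon$ from the notation, and write
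$$(u,v)=\int_{\Omega_\varepsilon}uv,\qquad a(u,v)=\int_{\Omega_\varepsilon}(\nabla u\cdot\nabla v+uv),$$
with associated norms $\|\cdot\|$ and $\|\cdot\|_a$. We make two assumptions.

**(E)** Every $u\in H^1(\Omega_\varepsilon)$ has an extension $Eu\in H^1(\Omega)$ with $\|Eu\|_{H^1(\Omega)}\le M\|u\|_a$, where $M$ is independent of $u$ and $\varepsilon$.

**(C)** As $\varepsilon\to0$,
$$\kappa:=\inf\left\{\|\eta\|_{H^1(\mathbb R^N)}^2:\ \eta=1\text{ a.e. in a neighbourhood of }\overline{\Sigma_\varepsilon}\right\}\to0 .$$

Since $|\Sigma_\varepsilon|\le\kappa$, we also have $|\Sigma_\varepsilon|\to0$. These are therefore exactly the hypotheses of [FLO1, Theorem 2.4].

Let $(\lambda_j,\varphi_j)_{j\ge0}$ and $(\mu_j,\psi_j)_{j\ge0}$ be the Neumann eigenpairs of $-\Delta+1$ on $\Omega$ and on $\Omega_\varepsilon$ respectively. The eigenvalues are in nondecreasing order and the eigenfunctions are $L^2$-orthonormal. Fix $n\ge1$ such that $\lambda_n$ is simple. Write $\lambda,\varphi,\mu,\psi$ for $\lambda_n,\varphi_n,\mu_n,\psi_n$, and choose the sign of $\psi$ so that $(\psi,\varphi)\ge0$.

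Let $\nu$ be the outer normal of $\Omega_\varepsilon$. The *torsional rigidity* of the hole is
$$T=-2\min_{v\in H^1(\Omega_\varepsilon)}\left\{\tfrac12a(v,v)-\int_{\partial\Sigma_\varepsilon}v\,\partial_\nu\varphi\right\}.$$
By the Riesz representation theorem there is a unique minimizer $U$, the *torsion function*, and
$$a(U,v)=\int_{\partial\Sigma_\varepsilon}v\,\partial_\nu\varphi\quad\text{for all }v\in H^1(\Omega_\varepsilon),\qquad T=\|U\|_a^2. \tag{1}$$
Finally, put
$$D=\int_{\Sigma_\varepsilon}\left(|\nabla\varphi|^2-(\lambda-1)\varphi^2\right),\qquad m=\int_{\Sigma_\varepsilon}\varphi^2 .$$
Note that $m\to0$.

**Theorem A** (Felli–Liverani–Ognibene [FLO1, Theorem 2.4]). *As $\varepsilon\to0$,*
$$\mu=\lambda-T-D+o(T)+o(D), \tag{2}$$
$$\|\psi-\varphi+U\|_a^2=o(T)+O(m^2), \tag{3}$$
$$\|\psi-\varphi\|_a^2=T+o(T)+O(m^2)+O(m\sqrt T). \tag{4}$$

### 1.2 Previous proofs

The proofs I know start from the convergence $\mu_j\to\lambda_j$, due to Rauch and Taylor [RT]. They then have two parts.

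The first part is a perturbation argument with errors controlled by $\|U\|$.

* The original proof [FLO1] applies Colin de Verdière's lemma on small eigenvalues [CdV] and expands a Rayleigh quotient. A separate energy estimate, using a dual characterization of $T$, then upgrades the eigenfunction bound from $L^2$ to $H^1$.
* Bisterzo and Siclari [BS, Theorem 3.1] give the most direct alternative I know, in an abstract setting. They bound $\mu-\lambda$ by a resolvent estimate, feed this bound into a second resolvent estimate on $\psi^\perp$, and then return to the eigenvalue.
* More recent work treats multiple eigenvalues. For shrinking holes, [FLO2] again uses the lemma on small eigenvalues. An abstract theory on varying Hilbert spaces, which assumes convergence of the spectrum, is developed in [BORS].

The second part shows that these errors are negligible:
$$\|U\|^2=o(T). \tag{5}$$
In [FLO1, Lemma 3.6] and [FLO2, Lemma 2.2] this is proved by contradiction, by identifying a weak limit of normalized extensions of $U$. That argument gives no rate.

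### 1.3 What is new

We replace the second part by the inequality
$$\|U\|_{L^1(\Omega_\varepsilon)}\le\sqrt{\kappa T}, \tag{6}$$
which follows from one test function in (1). We replace the first part by a single Parseval sum, taken directly in $H^1$. No abstract perturbation lemma, resolvent estimate or bootstrap is needed. Nor do we need to prove beforehand that $T\to0$ or that $\psi$ converges to $\varphi$.

The shorter proof gives a stronger statement.

**Theorem B.** *Let $\delta=\kappa^{1/(N+1)}$. There is $C=C(\Omega,n,M)$ such that, for all small $\varepsilon$,*
$$\big|(1-m)(\mu-\lambda)+T+D\big|\le C\delta T, \tag{7}$$
$$\big\|\sqrt{1-m}\,\psi-\varphi+U\big\|_a^2\le C\delta T. \tag{8}$$

Thus the error $o(D)$ in (2) and the terms containing $m$ in (3) and (4) come only from the normalization $\|\varphi\|^2=1-m$. To my knowledge, the use of (6) in this problem and the explicit remainders (7) and (8) are new. I do not claim that the exponent of $\kappa$ is optimal.

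The tools themselves are classical. Testing with a smoothed sign function is the idea behind Kato's inequality [K], and the passage from $L^1$ to $L^2$ is an inequality of Nash type [Na]. Expanding an approximate eigenfunction in the exact eigenbasis is the quasimode argument associated with Vishik and Lyusternik [VL]. The approximation $\varphi-U$ is that of [FLO1], and the case $j=n$ of identity (12) below is also used in [BS].

We use only textbook facts: calculus in $H^1$, Green's formula, interior smoothness of eigenfunctions, the standard Sobolev space theorems on Lipschitz sets, the spectral theorem and the min–max principle. The Rauch–Taylor convergence is reproved in Step 0.

## 2. Proof of Theorems A and B

Throughout, $\varepsilon$ is small. In this section, constants, including those in $O(\cdot)$, depend only on $\Omega$, $n$ and $M$.

### Step 0. The spectral gap

We show that $\mu_j\to\lambda_j$ for each $j$. Since $|\Sigma_\varepsilon|\to0$, using the restrictions of $\varphi_0,\dots,\varphi_j$ in the min–max principle gives $\limsup\mu_j\le\lambda_j$.

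For the converse, choose $u_\varepsilon\in\operatorname{span}(\psi_0,\dots,\psi_j)$ with $\|u_\varepsilon\|=1$ and $(u_\varepsilon,\varphi_i)=0$ for all $i<j$. Then $\|u_\varepsilon\|_a^2\le\mu_j$. By (E) and Rellich's theorem, along some sequence realizing $\liminf\mu_j$, the extensions $Eu_\varepsilon$ converge to a function $u$ weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$.

For each fixed $f\in L^2(\Omega)$ we have $\mathbf 1_{\Omega_\varepsilon}f\to f$ in $L^2(\Omega)$. Hence $\mathbf 1_{\Omega_\varepsilon}Eu_\varepsilon\to u$ strongly and $\mathbf 1_{\Omega_\varepsilon}\nabla Eu_\varepsilon\rightharpoonup\nabla u$ weakly in $L^2(\Omega)$. So $u$ is a unit vector of $L^2(\Omega)$ orthogonal to $\varphi_0,\dots,\varphi_{j-1}$, and
$$\lambda_j\le\|u\|_{H^1(\Omega)}^2\le\liminf\mu_j .$$

Apply this with $j=n-1,n,n+1$. Since $\lambda$ is simple, we get $\mu\to\lambda$ and, for small $\varepsilon$,
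$$|\mu_j-\lambda|\ge g:=\tfrac12\min(\lambda-\lambda_{n-1},\,\lambda_{n+1}-\lambda)>0\qquad\text{for all }j\ne n. \tag{9}$$

### Step 1. Green's formula

Let $v\in H^1(\Omega_\varepsilon)$. Test the equation of $\varphi$ on $\Omega$ with $Ev$, and integrate by parts on $\Sigma_\varepsilon$, whose outer normal is $-\nu$. By (1),
$$a(\varphi,v)-\lambda(\varphi,v)=-\int_{\Sigma_\varepsilon}\operatorname{div}(Ev\,\nabla\varphi)=a(U,v). \tag{10}$$
Taking $v=U$ gives $T\le(\sqrt\lambda+\lambda)\sqrt T$, so $T$ is bounded.

For $v=\varphi$ the left side of (10) equals $-D$, because the corresponding integral over all of $\Omega$ vanishes. Thus $a(U,\varphi)=-D$, and (10) with $v=U$ becomes
$$\lambda(U,\varphi)=-T-D. \tag{11}$$

### Step 2. The torsion function is small in $L^2$

Let $\eta$ be admissible in (C). Truncation does not increase its norm, so we may assume $0\le\eta\le1$. For $t>0$ put $s=\tanh(tU)$. Then $|s|\le1$ and $\nabla U\cdot\nabla s\ge0$.

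The function $(1-\eta)s$ is a product of bounded $H^1(\Omega_\varepsilon)$ functions and vanishes near $\partial\Sigma_\varepsilon$. So (1) gives $a(U,(1-\eta)s)=0$, that is,
$$\int_{\Omega_\varepsilon}Us+\int_{\Omega_\varepsilon}(1-\eta)\,\nabla U\cdot\nabla s=\int_{\Omega_\varepsilon}s\,(\nabla U\cdot\nabla\eta+U\eta).$$
The second integral on the left is nonnegative. The right side is at most $\sqrt T\,\|\eta\|_{H^1(\mathbb R^N)}$. As $t\to\infty$ we have $Us\uparrow|U|$, and taking the infimum over $\eta$ proves (6).

Let $p=2N/(N-1)$. By (E) and Sobolev's inequality on $\Omega$, we have $\|U\|_{L^p(\Omega_\varepsilon)}\le C\sqrt T$. Put $\rho=\|U\|$. Hölder's inequality and (6) give
$$\rho^2\le\|U\|_{L^1}^{2/(N+1)}\,\|U\|_{L^p}^{2N/(N+1)}\le C\delta T .$$
In particular $\rho\to0$. It now suffices to bound the left sides of (7) and (8) by $C\rho^2$.

### Step 3. Parseval's identity

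Put $h=\varphi-U$. By (10), $a(h,v)=\lambda(\varphi,v)=\lambda(h,v)+\lambda(U,v)$. Taking $v=\psi_j$ gives
$$(\mu_j-\lambda)(h,\psi_j)=\lambda(U,\psi_j)\qquad\text{for all }j. \tag{12}$$
Write $h=c\psi+r$ with $c=(h,\psi)$. Here $c\ge0$, because $\mu c=a(h,\psi)=\lambda(\varphi,\psi)$.

By (9), $\mu_j/(\mu_j-\lambda)^2\le1/g+\lambda/g^2$ for $j\ne n$. Hence
$$\|r\|_a^2=\sum_{j\ne n}\mu_j(h,\psi_j)^2=\lambda^2\sum_{j\ne n}\frac{\mu_j}{(\mu_j-\lambda)^2}\,(U,\psi_j)^2\le C\rho^2 .$$
Since $\varphi-c\psi=U+r$ and $\|\varphi\|=\sqrt{1-m}$, the triangle inequality gives
$$\|\varphi-c\psi\|=O(\rho),\qquad c=\sqrt{1-m}+O(\rho). \tag{13}$$

*The eigenfunction.* We have
$$\sqrt{1-m}\,\psi-\varphi+U=(\sqrt{1-m}-c)\,\psi-r .$$
As $\|\psi\|_a=\sqrt\mu$ is bounded, the right side has $a$-norm $O(\rho)$. This proves (8).

*The eigenvalue.* For $j=n$, identity (12) reads $(\mu-\lambda)c=\lambda(U,\psi)$. Since $c\to1$, this shows that $\mu-\lambda=O(\rho)$. Multiplying the same identity by $c$ and using (13) and (11), we get
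$$(\mu-\lambda)c^2=\lambda(U,c\psi)=\lambda(U,\varphi)+O(\rho^2)=-T-D+O(\rho^2).$$
By (13), replacing $c^2$ by $1-m$ changes the left side by $O(\rho^2)$. This proves (7) and Theorem B. ∎

### Deduction of Theorem A

Since $m\to0$ and $\delta\to0$, dividing (7) by $1-m$ gives (2). Since $0\le1-\sqrt{1-m}\le m$, estimate (8) gives
$$\|\psi-\varphi+U\|_a\le C(\sqrt{\delta T}+m).$$
By the triangle inequality and $\|U\|_a=\sqrt T$, it follows that
$$\|\psi-\varphi\|_a=\sqrt T+O(\sqrt{\delta T}+m).$$
Squaring these two relations gives (3) and (4). ∎

## 3. Holes shrinking to a point

The proof of the main theorem is complete. We now derive the other two principal results of [FLO1], Theorems 2.8 and 2.9. Their original proofs use a Hardy inequality on perforated balls, a diagonal compactness argument and $H^2$ estimates. One energy estimate is enough.

Let $N\ge3$ and, after a translation, $0\in\Omega$. Let $\Sigma_\varepsilon=\varepsilon\Sigma$, where $\Sigma$ is a bounded Lipschitz open set. As in [FLO1], assume that $\overline\Sigma\subset B_{R_0}$ and that $A=B_{R_0}\setminus\overline\Sigma$ is connected, for some $R_0$.

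**The hypotheses hold.** Rescaling a fixed cutoff gives $\kappa=O(\varepsilon^{N-2})$, which is (C). For (E) we use the standard construction (see [SW]). Take a bounded extension operator $E_0:H^1(A)\to H^1(B_{R_0})$ and set $Fu=\bar u+E_0(u-\bar u)$, where $\bar u$ is the mean of $u$ on $A$. By Poincaré's inequality,
$$\|\nabla Fu\|_{L^2(B_{R_0})}\le C\|\nabla u\|_{L^2(A)},\qquad\|Fu\|_{L^2(B_{R_0})}\le C\|u\|_{H^1(A)} .$$
Rescaling $F$ to $B_{\varepsilon R_0}$ gives (E).

**The limit problem.** Let $G=\mathbb R^N\setminus\overline\Sigma$, and let $X$ be the completion of $C_c^\infty(\overline G)$ in the norm $\|v\|_X=\|\nabla v\|_{L^2(G)}$. The extension $F$ and Sobolev's inequality on $\mathbb R^N$ show that $X$ embeds in $L^{2N/(N-2)}(G)$. So $X$ maps continuously to $H^1(B_R\setminus\overline\Sigma)$ for every ball $B_R\supset\overline\Sigma$, and by the trace theorem to $L^2(\partial\Sigma)$.

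Let $k\ge1$ be any integer such that the derivatives of $\varphi$ of orders $1,\dots,k-1$ vanish at $0$. The choice $k=1$ is always allowed. Let $P$ be the term of degree $k$ in the Taylor series of $\varphi$ at $0$; it may be zero. Define $W\in X$ by
$$\int_G\nabla W\cdot\nabla v=\int_{\partial\Sigma}v\,\partial_\nu P\qquad\text{for all }v\in X .$$
Put $\tau=\|W\|_X^2$ and $d=N+2k-2$. In the notation of [FLO1], $\tau=\tau_{\mathbb R^N\setminus\Sigma}(\partial\Sigma,\partial_\nu P)$.

**Theorem C.** *If $k=1$ or $\varphi(0)=0$, then*
$$\mu=\lambda-\varepsilon^d\left(\tau+\int_\Sigma|\nabla P|^2-(\lambda-1)|\Sigma|\,\varphi(0)^2\right)+o(\varepsilon^d). \tag{14}$$
*For every allowed $k$ and every ball $B_R\supset\overline\Sigma$,*
$$\varepsilon^{-d}\|\psi-\varphi\|_a^2\to\tau,\qquad\frac{\psi(\varepsilon\,\cdot)-\varphi(0)}{\varepsilon^k}\to P-W\ \text{ in }H^1(B_R\setminus\overline\Sigma). \tag{15}$$

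Taking $k=1$ gives [FLO1, Theorem 2.8(i)]. Taking $k$ to be the vanishing order of $\varphi-\varphi(0)$ gives [FLO1, Theorems 2.8(ii) and 2.9].

*Proof.* On $G_\varepsilon=\varepsilon^{-1}\Omega_\varepsilon$ put
$$\tilde u(y)=\varepsilon^{-k}u(\varepsilon y),\qquad b(u,v)=\int_{G_\varepsilon}(\nabla u\cdot\nabla v+\varepsilon^2uv),$$
so that $\|\tilde u\|_b^2=\varepsilon^{-d}\|u\|_a^2$. By Taylor's formula, $P_\varepsilon:=\varepsilon^{-k}(\varphi(\varepsilon\,\cdot)-\varphi(0))$ converges to $P$ in $C^1_{\rm loc}(\mathbb R^N)$. Equation (1) becomes $b(\tilde U,v)=\int_{\partial\Sigma}v\,\partial_\nu P_\varepsilon$.

Fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $0$, and put $\chi_\varepsilon=\chi(\varepsilon\,\cdot)$. Since $|\nabla\chi_\varepsilon|\le C\varepsilon$, every $v\in H^1(G_\varepsilon)$ satisfies $\|\chi_\varepsilon v\|_X\le C\|v\|_b$. For fixed $R$ and small $\varepsilon$, it follows that
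$$\|v\|_{H^1(B_R\setminus\overline\Sigma)}+\|v\|_{L^2(\partial\Sigma)}\le C_R\|v\|_b. \tag{16}$$

Fix $w\in C_c^\infty(\overline G)$. For small $\varepsilon$ we have $\chi_\varepsilon=1$ near $\overline\Sigma\cup\operatorname{supp}w$, so
$$b(\tilde U-w,v)=\int_{\partial\Sigma}v\,\partial_\nu(P_\varepsilon-P)+\int_G\nabla(W-w)\cdot\nabla(\chi_\varepsilon v)-\varepsilon^2\int_{G_\varepsilon}wv .$$
The three terms are bounded by $\|v\|_b$ times $o(1)$, $C\|W-w\|_X$ and $\varepsilon\|w\|_{L^2(G)}$ respectively. Taking $v=\tilde U-w$ gives
$$\limsup_{\varepsilon\to0}\|\tilde U-w\|_b\le C\|W-w\|_X,$$
with $C$ independent of $w$. Now $\|w\|_b\to\|w\|_X$, and $w$ can be taken arbitrarily close to $W$ in $X$. Together with (16), this yields
$$\varepsilon^{-d}T=\|\tilde U\|_b^2\to\tau,\qquad\tilde U\to W\ \text{ in }H^1(B_R\setminus\overline\Sigma). \tag{17}$$

Next, $\varepsilon^{-d}\int_{\Sigma_\varepsilon}|\nabla\varphi|^2=\int_\Sigma|\nabla P_\varepsilon|^2\to\int_\Sigma|\nabla P|^2$. Also $m=\varepsilon^N(|\Sigma|\varphi(0)^2+o(1))$, and $m=O(\varepsilon^{d+2})$ if $\varphi(0)=0$. Inserting these facts and (17) in (2) gives (14).

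Finally, $m^2=o(\varepsilon^d)$ in all cases. This is clear if $\varphi(0)=0$. Otherwise $\Delta\varphi(0)=(1-\lambda)\varphi(0)\ne0$, so $k\le2$ and $d\le N+2<2N$. Hence (3) and (17) show that $z=\psi-\varphi+U$ satisfies $\|\tilde z\|_b\to0$. Since
$$\varepsilon^{-d}\|\psi-\varphi\|_a^2=\|\tilde z-\tilde U\|_b^2,\qquad\frac{\psi(\varepsilon\,\cdot)-\varphi(0)}{\varepsilon^k}=P_\varepsilon-\tilde U+\tilde z,$$
both limits in (15) follow from (16) and (17). ∎

## References

[BORS] A. Bisterzo, R. Ognibene, P. Roychowdhury, G. Siclari, *On the stability of eigenvalues of varying bilinear forms in abstract Hilbertian settings and applications*, arXiv:2608.16788 (2026).

[BS] A. Bisterzo, G. Siclari, *Quantitative spectral stability for operators with compact resolvent*, Calc. Var. Partial Differential Equations 64 (2025), 178. Numbering follows arXiv:2407.20809.

[CdV] Y. Colin de Verdière, *Sur la multiplicité de la première valeur propre non nulle du Laplacien*, Comment. Math. Helv. 61 (1986), 254–270.

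[FLO1] V. Felli, L. Liverani, R. Ognibene, *Quantitative spectral stability for the Neumann Laplacian in domains with small holes*, arXiv:2311.05999. Numbering follows the revised version of March 2025.

[FLO2] V. Felli, L. Liverani, R. Ognibene, *On the splitting of Neumann eigenvalues in perforated domains*, arXiv:2601.13129 (2026).

[K] T. Kato, *Schrödinger operators with singular potentials*, Israel J. Math. 13 (1972), 135–148.

[Na] J. Nash, *Continuity of solutions of parabolic and elliptic equations*, Amer. J. Math. 80 (1958), 931–954.

[RT] J. Rauch, M. Taylor, *Potential and scattering theory on wildly perturbed domains*, J. Funct. Anal. 18 (1975), 27–59.

[SW] S. A. Sauter, R. Warnke, *Extension operators and approximation on domains containing small geometric details*, East-West J. Numer. Math. 7 (1999), 61–77.

[VL] M. I. Vishik, L. A. Lyusternik, *Regular degeneration and boundary layer for linear differential equations with small parameter*, Uspekhi Mat. Nauk 12 (1957), no. 5, 3–122.
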